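\documentclass[preprint]{imsart}
\RequirePackage{amsmath,amsfonts,amssymb,amsthm}
\RequirePackage[numbers]{natbib}
\RequirePackage{paralist}

\startlocaldefs
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\bP}{\bar\Phi}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\Var}{\operatorname{Var}}
\endlocaldefs

\begin{document}
\begin{frontmatter}
\title{Adaptive detection of sparse signals: the boundary inside the detection boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}
\runtitle{Adaptive detection of sparse signals}

\begin{abstract}
On the detection boundary of a sparse mixture model the log-likelihood ratio (LLR) test has power, while higher criticism (HC) typically has none. Can any test that does not know the signal do better, and how much must it lose? We answer this for every signal family with monotone likelihood ratio, continuous or discrete. The family enters only through one number $L_n$, the number of essentially different signal shapes visible in $n$ observations. A test with power on the whole boundary exists if and only if $L_n$ is bounded. If $L_n\to\infty$ and the signal distribution has at most $k=o(\sqrt{L_n})$ components, we find the exact constant of the loss. It is given by the Ingster--Donoho--Jin boundary itself, for a problem with $L_n$ coordinates and $k$ signals. For fixed $k$ we also obtain the limiting minimax error, and for nonparametric signal distributions the loss has order $\sqrt{L_n}$. A single test, based on higher criticism of a family of score statistics, attains all these thresholds. For normal mixtures the loss is $k\log\log n$ for fixed $k$ and never exceeds the order $(\log n)^{1/4}$, whereas HC loses almost $(\log n)^{1/2}$ already for $k=1$.
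\end{abstract}
\end{frontmatter}

\section{Introduction}\label{sec:intro}
Suppose that many effects have been tested and that at most a small fraction of them is real. For normal observations \citet{Ingster1997} found the curve in the plane of sparsity and signal strength, the \textit{detection boundary}, above which the \textit{log-likelihood ratio} (LLR) test detects this fraction and below which no test does. The LLR test is an oracle, since it uses the signal distribution. \citet{DonohoJin2004} proved that Tukey's \textit{higher criticism} (HC), which does not use it, succeeds at every point strictly above the boundary. This has been extended to many models, see \cite{AriasWang2015,CaiJengJin2011,CaiWu2014,Kotekal2021}. These results compare exponents of the sample size $n$. The behaviour at the critical curve was left open in \cite{DonohoJin2004}, and \citet{Walther2013} asked for a theory that separates tests sharing the same boundary. \citet{DitzhausJanssen} showed, for normal mixtures and for a nonparametric $p$-value model, that on the boundary the LLR test has nontrivial power and HC has none. The other $\phi$-divergence tests fail in the same way \cite{Ditzhaus2019}.

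This raises three questions. \textit{Is the failure a defect of HC, or the price of not knowing the signal? If there is a price, how large is it? Which test pays no more than necessary?} Answers are known in particular cases. For Gaussian signals of one common but unknown size, \citet{Ingster2001} identified parameter ranges in which adaptation is free and gave sharp bounds for the loss in others. The generalised likelihood ratio test for two-component normal mixtures loses a $\log\log n$ factor \cite{AzaisEtAl2006,HallStewart2005}, and \citet{PorterStewart2020} showed that it, as well as a test based on the empirical moment generating function, beats HC at higher order. At the nonparametric extreme, \citet{AcharyaEtAl2013} proved that testing uniformity against all monotone distributions costs a factor of order $\sqrt{\log n}$ in the sample size. That one test can be sensitive in only few directions is a general principle, see \citet{Janssen2000}.

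We answer the three questions for all signal families with monotone likelihood ratio and for every number of mixture components. No smoothness, invariance or moment condition is needed. The main finding is that the detection problem reproduces itself: choosing one test for all alternatives near the boundary is again a sparse detection problem, with $L_n=O(\log n)$ coordinates in place of $n$, and it has the same phase diagram. The case of one normal component is in substance due to the authors cited above. To our knowledge the general law is new, and so are the thresholds for several components even in the normal model.

Section~\ref{sec:model} introduces the model and Section~\ref{sec:illu} illustrates the results. Section~\ref{sec:limits} describes what the best adaptive tests can achieve, Section~\ref{sec:HC2} presents the test, and Section~\ref{sec:appl} contains applications. The proofs are in the appendix.

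\subsection{The model}\label{sec:model}
We observe independent and identically distributed $p$-values $p_1,\dots,p_n$. Under the null their law $P_0$ is uniform on $(0,1)$. The possible signals form a jointly measurable family $\{h_\theta:\theta\in\Theta\}$ of probability densities on $(0,1)$, where $\Theta\subset\R$ is a nonempty Borel set. The family may depend on $n$ in any way. We assume throughout:
\begin{enumerate}
\item[(M1)] Every $h_\theta$ is nonincreasing.
\item[(M2)] $h_{\theta'}(p)h_\theta(p')\ge h_{\theta'}(p')h_\theta(p)$ whenever $\theta<\theta'$ and $p<p'$.
\end{enumerate}
This is the classical monotone likelihood ratio setting of one-sided testing, written for $p$-values. It covers one-parameter exponential families, location families with a positive log-concave density and the noncentral $\chi^2$, $t$ and $F$ families, see \cite{Karlin1968}. Discrete data are included by means of randomised $p$-values.

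An alternative is a measure $\nu$ on $\Theta$ with total mass $\varepsilon=\nu(\Theta)\le n^{-1/2}$. This is the usual sparse range. Under $\nu$ the $p$-values have the density
\[
q_\nu=1-\varepsilon+\Gamma_\nu,\qquad \Gamma_\nu=\int h_\theta\dd\nu(\theta).
\]
The information available to the oracle is
\begin{equation}\label{eq:sigma}
\sigma_n^2(\nu)=4n\int_0^1(\sqrt{q_\nu}-1)^2\dd p .
\end{equation}
The LLR test separates null and alternative completely if and only if $\sigma_n^2\to\infty$, and no test has power if $\sigma_n^2\to0$, see \cite{DitzhausJanssen}. Thus the detection boundary consists of the alternatives with $\sigma_n^2\asymp1$.

For $k\in\mathbb N\cup\{\infty\}$ let $\A_n(k,\lambda)$ be the set of alternatives that have at most $k$ support points and satisfy $\sigma_n^2(\nu)\ge\lambda$. For $k=\infty$ the support is unrestricted. We study the minimax sum of error probabilities
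\[
R_n(k,\lambda)=\inf_\varphi\Bigl\{E_0\varphi+\sup_{\nu\in\A_n(k,\lambda)}E_\nu(1-\varphi)\Bigr\},
\]
where $\varphi$ runs through all tests and $\sup\emptyset=0$. The size of $\lambda$ at which $R_n(k,\lambda)$ drops from $1$ to $0$ is the \textit{price of adaptation}. Since \eqref{eq:sigma} is linear in $n$, it measures the factor by which the oracle's sample size has to be multiplied.

\textbf{Notation:} Limits are taken as $n\to\infty$. We write $\phi$, $\Phi$ and $\bP=1-\Phi$ for the standard normal density, distribution function and tail, and $\langle\cdot,\cdot\rangle$, $\|\cdot\|$ for the inner product and norm of $L^2(P_0)$.

\subsection{Illustration by normal mixtures}\label{sec:illu}
Let the noise be $N(0,1)$ and the signals $N(\theta,1)$, $\theta>0$. For one component with $\varepsilon=n^{-\beta}$ and $\theta=\sqrt{2r\log n}$ the detection boundary is
\begin{equation}\label{eq:IDJ}
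r^*(\beta)=\begin{cases}\beta-1/2,&1/2<\beta\le3/4,\\ (1-\sqrt{1-\beta})^2,&3/4<\beta\le1.\end{cases}
\end{equation}
In this model $L_n\asymp\sqrt{\log n}$, and our results read as follows.
\begin{enumerate}[I.]
\item \textit{Power on the boundary.} If $r$ is restricted to $[r_0,\infty)$ with $r_0>1/4$, that is, to the curved part of \eqref{eq:IDJ}, one test has uniformly nontrivial power on the boundary. If $r$ ranges over a nondegenerate interval in $(0,1/4]$, no test has.
\item \textit{Finitely many signal strengths.} For fixed $k$ and $z\in\R$,
\[
R_n\bigl(k,\;k(\sqrt{\log\log n}+z)^2\bigr)\to\Phi(-z)^k .
\]
\item \textit{The boundary reappears.} For $k\approx L_n^{1-\beta'}$ with $\beta'\in(1/2,1]$ the price is $(1+o(1))\,2r^*(\beta')\,k\log L_n$, with the same function $r^*$.
\item \textit{Nonparametric signals.} If the distribution of the signal strength is arbitrary, the price has order $(\log n)^{1/4}$.
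\item \textit{HC is not optimal.} HC misses one-component alternatives with $\sigma_n^2$ almost as large as $(\log n)^{1/2}$. So it needs more information against the simplest alternatives than the test of Section~\ref{sec:HC2} needs against all of them.
\end{enumerate}

\section{Asymptotic power of the best adaptive tests}\label{sec:limits}

\subsection{The length of a signal family}
A sample of size $n$ carries little information about the shape of a density below $1/n$. For a function $f$ on $(0,1)$ we therefore let $\bar f$ be the function that equals the mean value $n\int_0^{1/n}f$ on $(0,1/n]$ and equals $f$ elsewhere. Put
\[
\psi_\theta=\bar h_\theta/\|\bar h_\theta\|,\qquad \psi_{-\infty}=1,\qquad \psi_\infty=\sqrt n\,\mathbf 1_{(0,1/n]},
\]
and $\rho(\theta,\theta')=\langle\psi_\theta,\psi_{\theta'}\rangle\in[0,1]$. A set of parameters is \textit{$\delta$-separated} if $\rho\le1-\delta$ for any two of its points. The \textit{length} $L=L_n$ of the family is the largest cardinality of a $\frac12$-separated subset of $\Theta$.

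\begin{lemma}\label{lem:chain}
For $\theta<\theta'<\theta''$ in $\Theta\cup\{\pm\infty\}$ we have
\[
\rho(\theta,\theta'')\le\rho(\theta,\theta')\,\rho(\theta',\theta'').
\]
In particular $n^{-1/2}=\rho(-\infty,\infty)\le2^{1-L}$, that is, $L_n\le1+\log_4n$.
\end{lemma}

None of the results below changes if $L_n$ is replaced by a quantity of the same order.

\subsection{Power on the detection boundary}
The length decides whether the oracle can be matched.

\begin{theorem}[Dichotomy]\label{thm:dich}
\begin{enumerate}[(a)]
\item If $L_n$ is bounded, then $\limsup R_n(\infty,\lambda)<1$ for every fixed $\lambda>0$, and $R_n(\infty,\lambda_n)\to0$ whenever $\lambda_n\to\infty$.
\item If $L_n\to\infty$, then $R_n(1,\lambda)\to1$ for every fixed $\lambda>0$.
\end{enumerate}
\end{theorem}

The alternatives used for (b) have $\sigma_n^2\to\lambda+1$ and thus lie on the boundary. Since every unbounded sequence has a divergent subsequence, a test with uniformly nontrivial power on the boundary exists if and only if $L_n$ is bounded.

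\subsection{The second detection boundary}
For $1\le k<\sqrt L$ define
\begin{equation}\label{eq:tau}
\tau(k,L)=\begin{cases}2(\sqrt{\log L}-\sqrt{\log k})^2,&k\le L^{1/4},\\ \log(L/k^2),&k>L^{1/4}.\end{cases}
\end{equation}
If $k=L^{1-\beta}$, then $\tau(k,L)=2r^*(\beta)\log L$. This is the squared size at which $k$ signals among $L$ independent normal observations become detectable.

\begin{theorem}[Price of adaptation]\label{thm:main}
Assume {\rm(M1)}, {\rm(M2)} and $L_n\to\infty$.
\begin{enumerate}[(a)]
\item (Sharp threshold) Let $k_n=o(\sqrt{L_n})$ and $\tau_n=\tau(k_n,L_n)$. For every $\delta\in(0,1)$,
\[
R_n\bigl(k_n,(1-\delta)k_n\tau_n\bigr)\to1\quad\text{and}\quad R_n\bigl(k_n,(1+\delta)k_n\tau_n\bigr)\to0 .
\]
\item (Nonparametric signals) Let $\liminf k_n/\sqrt{L_n}>0$, where $k_n=\infty$ is allowed. Then $R_n(k_n,\lambda_n)\to1$ if $\lambda_n/\sqrt{L_n}\to0$, and $R_n(k_n,\lambda_n)\to0$ if $\lambda_n/\sqrt{L_n}\to\infty$.
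\item (Limiting error) For fixed $k\in\mathbb N$ and $z\in\R$,
\[
R_n\bigl(k,\;k(\sqrt{2\log L_n}+z)^2\bigr)\to\Phi(-z)^k .
\]
\end{enumerate}
\end{theorem}

Apart from the sparsity bound, nothing is assumed about the weights or positions of the components. They may be arbitrarily close to each other, and they may lie in the range where the LLR statistic has the non-Gaussian limits described in \cite{DitzhausJanssen,Ingster1997}. The order of the price is that of the minimax rate for detecting a $k$-sparse vector in $\R^{L}$, see \cite{CollierEtAl2017}.

\begin{remark}
Part (b) gives the order of the price but no constant. Our assumptions exclude dense signals, $\varepsilon>n^{-1/2}$, and families without monotone likelihood ratio, such as normal signals whose variance differs from that of the noise.
\end{remark}

\section{Higher criticism applied twice}\label{sec:HC2}
For $\theta\in\Theta\cup\{\infty\}$ consider the score statistic
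\[
S_n(\theta)=\frac1{\sqrt n}\sum_{i=1}^n\Bigl(\psi_\theta(p_i)-\int_0^1\psi_\theta\dd p\Bigr).
\]
For uniform signal densities on $(0,\kappa)$ it is essentially the HC process at $\kappa$. For normal signals it is a truncated version of the empirical moment generating function used in \cite{PorterStewart2020}. HC would now take the maximum over $\theta$. We also apply the idea of HC a second time, and count how many scores are moderately large.

Choose sets $\Theta_2\subset\Theta_3\subset\dots\subset\Theta$ such that $\Theta_t$ is $t^{-4}$-separated and maximal with respect to inclusion. They are finite by Lemma~\ref{lem:chain}. Let $\ell=\log L$ and $T=\lceil\ell\rceil$. We call $\theta$ \textit{regular} if
\[
\max\{\rho(-\infty,\theta),\rho(\theta,\infty)\}\le e^{-\ell^2},
\]
and write $\Theta_t^\circ$ for the regular points of $\Theta_t$. With $N_n(t)=\#\{\theta\in\Theta_t^\circ:S_n(\theta)>t\}$ define
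\[
HC_n^{(2)}=\max_{t\in\{2,\dots,T\}}\frac{N_n(t)-|\Theta_t^\circ|\,\bP(t)}{t^5\sqrt{L\,\bP(t)}} .
\]
For a critical value $\gamma>0$, the test $\varphi_{n,\gamma}$ rejects if one of the following occurs:
\begin{enumerate}[(i)]
\item $HC_n^{(2)}>\gamma$;
\item $S_n(\theta)>\sqrt{2\ell}+\ell^{-1/4}$ for some $\theta\in\Theta_T^\circ$;
\item $S_n(\theta)>\ell^{1/4}$ for some irregular $\theta\in\Theta_T\cup\{\infty\}$.
\end{enumerate}
Rule (iii) looks after the two ends of the family, where we use no normal approximation. The test depends on the signal family, but not on $k$, $\lambda$ or $\nu$.

\begin{theorem}[One test attains all thresholds]\label{thm:test}
Let $L_n\to\infty$ and fix $\gamma>0$. Then $\limsup E_0\varphi_{n,\gamma}\le3/\gamma^2$. Moreover, $\sup_\nu E_\nu(1-\varphi_{n,\gamma})$
\begin{enumerate}[(a)]
\item tends to $0$ over $\A_n(k_n,(1+\delta)k_n\tau_n)$, if $k_n=o(\sqrt{L_n})$ and $\delta>0$;
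\item tends to $0$ over $\A_n(\infty,\lambda_n)$, if $\lambda_n/\sqrt{L_n}\to\infty$;
\item is at most $\Phi(-z)^k+o(1)$ over $\A_n(k,k(\sqrt{2\log L_n}+z)^2)$, for fixed $k,z$.
\end{enumerate}
\end{theorem}

Letting $\gamma\to\infty$ gives the upper bounds in Theorem~\ref{thm:main}. The tuning constants were chosen to keep the proof short, and we make no claim about small samples.

\section{Application to standard detection models}\label{sec:appl}
To apply the theory one only has to find the order of $L_n$.

\subsection{Spike alternatives for $p$-values}
Let $h$ be a nonincreasing density on $(0,1)$, extended by zero, such that $s\mapsto\log h(e^s)$ is concave. The densities $h_\theta(p)=\kappa^{-1}h(p/\kappa)$ with $\kappa=e^{-\theta}$, $\theta\ge0$, satisfy (M1) and (M2). They are spike alternatives as in \cite{DitzhausJanssen,Khmaladze1998}.

\begin{prop}\label{prop:spike}
If $\int h^2<\infty$, then $L_n\asymp\log n$. For $h(x)=(1-\alpha)x^{-\alpha}$ we have $L_n\asymp\log\log n$ if $\alpha=1/2$, and $L_n=O(1)$ if $1/2<\alpha<1$.
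\end{prop}

For fixed $k$ the price is therefore $(2+o(1))k\log\log n$ in the first case and $(2+o(1))k\log\log\log n$ in the second. In the third case adaptation is free. For $h\equiv1$ and $k=\infty$ we recover, for sparse signals, the order $\sqrt{\log n}$ of \cite{AcharyaEtAl2013}.

\subsection{Normal and Poisson mixtures}

\begin{prop}\label{prop:normal}
\begin{enumerate}[(a)]
\item For noise $N(0,1)$ and signals $N(\theta,1)$, $\theta>0$, we have $L_n\asymp\sqrt{\log n}$. The same holds if $r=\theta^2/(2\log n)$ is restricted to a nondegenerate interval in $(0,1/4]$. If it is restricted to $[r_0,\infty)$ with $r_0>1/4$, then $L_n=O(1)$.
\item For Poisson noise with mean $1$ and Poisson signals with mean $\theta>1$ we have $L_n\asymp(\log n/\log\log n)^{1/2}$.
\end{enumerate}
\end{prop}

This gives I--IV of Section~\ref{sec:illu}. For Poisson data II holds unchanged, while the nonparametric price has order $(\log n/\log\log n)^{1/4}$. Statement V concerns
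\[
HC_n=\sup_{0<u<1}\sqrt n\,\frac{|\mathbb F_n(u)-u|}{\sqrt{u(1-u)}},
\]
where $\mathbb F_n$ is the empirical distribution function of the $p$-values. It is in line with the findings of \cite{PorterStewart2020}, and we include a short proof.

\begin{prop}\label{prop:HC}
Consider the normal model with $\theta>0$ and let $1\le\lambda_n=o(\sqrt{\log n}/\log\log n)$. There are one-component alternatives with $\sigma_n^2\sim\lambda_n$ against which the sum of error probabilities of $\mathbf 1\{HC_n>c_n\}$ tends to $1$ for all critical values $c_n$.
\end{prop}

\appendix
\section{Proofs}
The letters $c$ and $C$ denote positive constants that may change from line to line. When $L\to\infty$, a quantity is \textit{negligible} if it is $O(L^{-j})$ for every $j$, uniformly in the parameters and alternatives under consideration. Examples are $e^{-\ell^2}$ and, by Lemma~\ref{lem:chain}, $n^{-1/2}$.

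\subsection{Geometry of the signal family}

\begin{proof}[Proof of Lemma~\ref{lem:chain}]
For $\theta<\theta'$ and $p<p'$ put
\[
d_{\theta,\theta'}(p,p')=\psi_{\theta'}(p)\psi_\theta(p')-\psi_{\theta'}(p')\psi_\theta(p).
\]
This is nonnegative. Indeed, it vanishes if $p'\le1/n$. For finite parameters and $p'>1/n$ use (M2), integrated over $p\in(0,1/n]$ if $p\le1/n$. For $\theta=-\infty$ use (M1), and for $\theta'=\infty$ the claim is clear. Expanding the product, as in the composition formula of \cite{Karlin1968}, gives
\[
\rho(\theta,\theta')\rho(\theta',\theta'')-\rho(\theta,\theta'')=\iint_{p<p'}d_{\theta,\theta'}\,d_{\theta',\theta''}\dd p\dd p'\ge0 .
\]
The last statement follows by iterating along a $\frac12$-separated set.
\end{proof}

Consequently, a $\delta$-separated set $\theta_1<\dots<\theta_N$ satisfies
\begin{equation}\label{eq:decay}
\begin{gathered}
\rho(\theta_i,\theta_j)\le(1-\delta)^{|i-j|},\\
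\rho(-\infty,\theta_i)\le(1-\delta)^{i-1},\qquad \rho(\theta_i,\infty)\le(1-\delta)^{N-i}.
\end{gathered}
\end{equation}
Every $t^4$-th point of $\Theta_t$ belongs to one $\frac12$-separated set, so $|\Theta_t|\le t^4L$. Also, $\Theta_T$ has only $O(\ell^6)$ irregular points. Since $\psi_\theta$ is nonincreasing and constant on $(0,1/n]$,
\begin{equation}\label{eq:ends}
\int\psi_\theta\dd p=\rho(-\infty,\theta)=\|\bar h_\theta\|^{-1},\qquad \sup\psi_\theta=\sqrt n\,\rho(\theta,\infty).
\end{equation}
With an alternative $\nu$ we associate the measure $\mathrm dA=\sqrt n\,\|\bar h_\theta\|\dd\nu$ and
\[
g=\int\psi_\theta\dd A=\sqrt n\,\bar\Gamma_\nu,\qquad m(\theta)=\langle\psi_\theta,g\rangle\ge0,\qquad \E=\|g\|^2 .
\]
Note that $m(\theta)\le\sqrt\E$ and $m(\infty)=n\int_0^{1/n}\Gamma_\nu$. Put $\chi^2=n\|\bar q_\nu-1\|^2=\E-n\varepsilon^2$.

\begin{lemma}\label{lem:hell}
$\sigma_n^2(\nu)\le\chi^2/(1-\varepsilon)+4m(\infty)+4\varepsilon$ and $m(\infty)\le\chi+\varepsilon$.
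\end{lemma}
\begin{proof}
For $p>1/n$ use $4(\sqrt{q_\nu}-1)^2\le(q_\nu-1)^2/(1-\varepsilon)$, which holds because $q_\nu\ge1-\varepsilon$. For $p\le1/n$ use $(\sqrt{q_\nu}-1)^2\le|q_\nu-1|\le\Gamma_\nu+\varepsilon$. Finally, $m(\infty)-\varepsilon=\sqrt n\langle\psi_\infty,\bar q_\nu-1\rangle\le\chi$.
\end{proof}

By maximality, each $\theta\in\Theta$ has a point $\vartheta\in\Theta_t$ with $\rho(\theta,\vartheta)>1-t^{-4}$. Let $\pi_t\theta$ be the smallest one. The next lemma shows that $k$ points of the net capture almost all of $\E$ if $\nu$ has $k$ components, however these are placed.

\begin{lemma}\label{lem:net}
Let $t\ge2$ and $a_\vartheta=A(\pi_t^{-1}\{\vartheta\})$ for $\vartheta\in\Theta_t$. For distinct $\vartheta,\vartheta'\in\Theta_t$,
\begin{equation}\label{eq:local}
m(\vartheta)\ge(1-t^{-4})a_\vartheta+a_{\vartheta'}\bigl(\rho(\vartheta,\vartheta')-2t^{-2}\bigr)_+ .
\end{equation}
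Moreover $A(\Theta)^2\le22L\E$, and there is a universal constant $C_0$ with
\begin{equation}\label{eq:net}
\sum_{\vartheta:\,a_\vartheta>0}m(\vartheta)^2\ge(1-t^{-4})\sum_{\vartheta}a_\vartheta m(\vartheta)\ge(1-C_0/t)\,\E .
\end{equation}
\end{lemma}
\begin{proof}
Put $e_\theta=\psi_\theta-\psi_{\pi_t\theta}$, so that $\|e_\theta\|^2<2t^{-4}\le1/8$. Integrating $\rho(\vartheta,\cdot)\ge0$ with respect to $A$ over the preimages of $\vartheta$ and $\vartheta'$ gives \eqref{eq:local}. The preimage of $\vartheta$ alone gives the first inequality in \eqref{eq:net}.

Enumerate $\Theta_2$ as $\vartheta_1<\vartheta_2<\dots$ and put $K_i=\pi_2^{-1}\{\vartheta_i\}$ and $A_i=A(K_i)$. By the triangle inequality, $\rho>3/4$ for any two points of $K_i$. Hence $\E\ge\frac34\sum_iA_i^2$, and $|\Theta_2|\le16L$ yields the bound for $A(\Theta)$.

If $\theta\in K_i$, then both $\theta$ and $\pi_t\theta$ have correlation greater than $3/4$ with $\vartheta_i$. As $(15/16)^5<3/4$, Lemma~\ref{lem:chain} shows that both lie between $\vartheta_{i-5}$ and $\vartheta_{i+5}$, read as $\mp\infty$ if they do not exist. So for $\theta\in K_i$ and $\theta'\in K_j$, Lemma~\ref{lem:chain} and \eqref{eq:decay} give
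\[
|\langle e_\theta,e_{\theta'}\rangle|\le\min\{2t^{-4},C(15/16)^{|i-j|}\}\le Ct^{-2}(15/16)^{|i-j|/2}.
\]
Therefore $\|\int e_\theta\dd A\|^2\le Ct^{-2}\sum_iA_i^2\le Ct^{-2}\E$, and
\[
\sum_\vartheta a_\vartheta m(\vartheta)=\E-\Bigl\langle\int e_\theta\dd A,\,g\Bigr\rangle\ge(1-C/t)\,\E. \qedhere
\]
\end{proof}

\subsection{The score statistics}
Since $0\le\psi_\theta\le\sqrt n$ and $\|\psi_\theta\|=1$, Bernstein's inequality gives
\begin{equation}\label{eq:bern}
P_0(S_n(\theta)>s)\le\exp\{-s^2/(2+2s/3)\}.
\end{equation}
Under $\nu$ we have $E_\nu S_n(\theta)=\sqrt n\langle\psi_\theta,\bar q_\nu-1\rangle$. This is nonnegative, since both functions are nonincreasing and the second has integral zero. Further,
\begin{equation}\label{eq:mom}
\begin{gathered}
E_\nu S_n(\theta)=m(\theta)-\sqrt n\,\varepsilon\,\rho(-\infty,\theta)\ge m(\theta)-1,\\
\Var_\nu S_n(\theta)\le1+\langle\psi_\theta^2,\bar\Gamma_\nu\rangle\le1+m(\theta).
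\end{gathered}
\end{equation}

All tests in our upper bounds are nonincreasing in each $p_i$. By (M1), replacing $\nu$ by $c\nu$ with $c\in(0,1)$ makes the $p$-values stochastically larger. This cannot increase the power, keeps the support and multiplies $\E$ by $c^2$. We call this step \textit{scaling down}.

\begin{lemma}\label{lem:coupling}
Let $L\to\infty$ and let $F$ be a set of at most $L^2$ regular points. Let $\Sigma$ be a covariance matrix whose entries differ negligibly from $\rho(\theta,\theta')$, $\theta,\theta'\in F$. Under any $\nu$ with $\E\le L$, including $\nu=0$, the scores can be coupled with $Z\sim N(0,\Sigma)$ such that, with probability tending to one uniformly,
\[
\max_{\theta\in F}|S_n(\theta)-m(\theta)-Z_\theta|\le L^{-3}.
\]
\end{lemma}
\begin{proof}
By \eqref{eq:mom}, $E_\nu S_n(\theta)-m(\theta)$ is negligible. So is $E_\nu\psi_\theta=\rho(-\infty,\theta)+n^{-1/2}E_\nu S_n(\theta)$. By \eqref{eq:ends},
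\[
|E_\nu\psi_\theta\psi_{\theta'}-\rho(\theta,\theta')|\le\varepsilon+\langle\psi_\theta\psi_{\theta'},\bar\Gamma_\nu\rangle\le n^{-1/2}+e^{-\ell^2}\sqrt L .
\]
Hence the covariance matrix $\Sigma_\nu$ of the scores differs negligibly from $\Sigma$.

We use Yurinskii's coupling \cite[Chapter 10, Theorem 10]{Pollard2002}. It states that a sum of independent centred vectors $\xi_i\in\R^d$ can be coupled with a normal vector of the same mean and covariance such that their distance exceeds $3\eta$ with probability at most $CB(1+|\log B|/d)$, where $B=d\eta^{-3}\sum_iE|\xi_i|^3$. Here $d\le L^2$, $|\xi_i|\le\sqrt d\,e^{-\ell^2}$ and $\sum_iE|\xi_i|^2\le2d$. So $B$ is negligible for $\eta=L^{-4}$.

Write the normal vector as $\Sigma_\nu^{1/2}X$ with $X$ standard normal and put $Z=\Sigma^{1/2}X$. By the Powers--St{\o}rmer inequality \cite{PowersStormer1970}, $E|\Sigma_\nu^{1/2}X-Z|^2$ is at most the trace norm of $\Sigma_\nu-\Sigma$, which is negligible.
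\end{proof}

Gebelein's inequality \cite{Gebelein1941} says that functions of two jointly normal variables are at most as correlated, in absolute value, as the variables themselves. Let $F$ be $\delta$-separated and let $(Z_\theta)_{\theta\in F}$ be centred normal with covariance $\rho$. By \eqref{eq:decay} the row sums of $\rho$ on $F$ are at most $2/\delta$, so for any square integrable functions $f_\theta$,
\begin{equation}\label{eq:geb}
\Var\sum_{\theta\in F}f_\theta(Z_\theta)\le\frac2\delta\sum_{\theta\in F}\Var f_\theta(Z_\theta).
\end{equation}

\subsection{Lower bounds in Theorems~\ref{thm:dich} and \ref{thm:main}}
All lower bounds follow from one inequality. Its last step is the truncated second moment argument of \cite{Ingster1997}.

\begin{prop}\label{prop:lower}
Let $L\to\infty$, $k\le\sqrt L$, $a>0$, $ka^2\le L$ and $t\in(0,\infty]$, all depending on $n$. Put $B=k^2L^{-1}e^{a^2}\Phi(t-2a)$. Then
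\[
R_n(k,ka^2-L^{-1})\ge\Phi(t-a)^k-\sqrt{e^{8B}-1}-o(1).
\]
\end{prop}
\begin{proof}
Take a $\frac12$-separated set $\theta_1<\dots<\theta_L$. By \eqref{eq:decay}, $\theta_i$ is regular if $\min\{i-1,L-i\}\ge2\ell^2$. Among these points choose $k$ blocks $F_1,\dots,F_k$ of $M=\lceil L/(2k)\rceil$ consecutive points, with at least $\ell^2$ points between neighbouring blocks. This is possible for large $L$. Correlations between different blocks are negligible. For $u=(u_1,\dots,u_k)\in F_1\times\dots\times F_k$ let $\nu_u$ put mass $a/(\sqrt n\,\|\bar h_{u_j}\|)$ at $u_j$, so that $A$ puts mass $a$ there.

\textit{Step 1: the alternatives are admissible.} As $ka\le L$, \eqref{eq:ends} shows that $\sqrt n\,\varepsilon$ and $m(\infty)$ are at most $Le^{-\ell^2}$. Thus $\varepsilon\le n^{-1/2}$, the function $\Delta=\bar q_{\nu_u}-1$ has negligible supremum norm, and $\chi^2-ka^2$ is negligible. By Jensen's inequality,
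\[
\sigma_n^2(\nu_u)\ge4n\|\sqrt{1+\Delta}-1\|^2\ge\chi^2/(1+\sup|\Delta|).
\]
Together with Lemma~\ref{lem:hell}, this shows that $\sigma_n^2(\nu_u)-ka^2$ is negligible. So $\nu_u\in\A_n(k,ka^2-L^{-1})$ for large $n$.

\textit{Step 2: the likelihood ratio.} Let $\tilde q=e^\Delta/c_u$ with $c_u=\int e^\Delta$. Taylor's formula shows that $n\log c_u-ka^2/2$ is negligible and that $c_u-1=O(L/n)$. Also
\[
\|\sqrt{q_{\nu_u}}-\sqrt{1+\Delta}\|^2\le2m(\infty)/n,\qquad \|\sqrt{1+\Delta}-e^{\Delta/2}\|\le C\|\Delta\|\sup|\Delta| .
\]
Hence $n\|\sqrt{q_{\nu_u}}-\sqrt{\tilde q}\|^2$ is negligible, and so is the variational distance between the two $n$-fold products. Since $\sum_i\Delta(p_i)=a\sum_jS_n(u_j)$, the quantity
\[
E_0\Bigl|\prod_{i=1}^nq_{\nu_u}(p_i)-\prod_{j=1}^ke^{aS_n(u_j)-a^2/2}\Bigr|
\]
is negligible. Let $\Lambda$ be the average of the first product over all $u$. The Bayes risk for the uniform prior on $u$ is $E_0\min\{1,\Lambda\}$, and it is a lower bound for $R_n$.

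Apply Lemma~\ref{lem:coupling} under the null, with $\Sigma$ equal to $\rho$ within blocks and to zero between blocks. As $kaL^{-3}\to0$, we obtain
\[
E_0\min\{1,\Lambda\}=E\min\Bigl\{1,\prod_{j=1}^kV_j\Bigr\}+o(1),\qquad V_j=\frac1M\sum_{\theta\in F_j}e^{aZ_\theta-a^2/2},
\]
where the $V_j$ are independent.

\textit{Step 3: truncation.} Let $V_j'\le V_j$ be obtained by inserting the factors $\mathbf 1\{Z_\theta\le t\}$. Then $EV_j'=\Phi(t-a)$, and \eqref{eq:geb} gives $\Var V_j'\le4M^{-1}e^{a^2}\Phi(t-2a)\le8B/k$. So $W=\prod_jV_j'$ has mean $\Phi(t-a)^k\le1$ and variance at most $e^{8B}-1$. Finally, $E\min\{1,W\}\ge EW-\sqrt{\Var W}$.
\end{proof}

For Theorem~\ref{thm:dich}(b) take $k=1$, $a^2=\lambda+1$ and $t=\infty$. For Theorem~\ref{thm:main}(b) take $\lceil\lambda_n\rceil+1=o(\sqrt L)$ components, $a=1$ and $t=\infty$. In both cases $B\to0$.

For the remaining statements we use that, for $t=\sqrt{2\ell}$ and $2a>t$,
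\begin{equation}\label{eq:B}
B\le k^2e^{-(t-a)^2}\min\{1,(2a-t)^{-1}\}.
\end{equation}
This follows from the normal tail bounds and $a^2-(2a-t)^2/2=t^2/2-(t-a)^2$. For Theorem~\ref{thm:main}(c) take $t=\sqrt{2\ell}$ and $a=t+z+L^{-1}$. Then $B\to0$ and $\Phi(t-a)^k\to\Phi(-z)^k$.

For Theorem~\ref{thm:main}(a) take $a^2=(1-\delta/2)\tau_n$, and note that $\tau_n\to\infty$. If $k>L^{1/4}$, let $t=\infty$, so that $B=e^{-\delta\tau_n/2}\to0$. If $k\le L^{1/4}$, let $t=\sqrt{2\ell}$, $y=\sqrt{2\log k}\le t/2$ and $\eta=\sqrt{\tau_n}-a\to\infty$. Then $t-a=y+\eta$, so $k\bP(t-a)\le e^{-\eta^2/2}$ and $\Phi(t-a)^k\to1$. If $2a>t$, then \eqref{eq:B} gives $B\le e^{-\eta^2}$. Otherwise $y^2+a^2\le t(y+a)/2$, and hence
\[
B\le\exp(y^2+a^2-t^2/2)\le e^{-t\eta/2}.
\]
In all cases $B\to0$. This proves the lower bounds.

\subsection{Proof of Theorem~\ref{thm:test}}
We apply Lemma~\ref{lem:coupling} with $F=\Theta_T^\circ$ and $\Sigma=\rho$, and write $s=\ell^{1/4}$.

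\subsubsection{The level}
By \eqref{eq:bern} and the bound $O(\ell^6)$ for the number of irregular points, rule (iii) has null probability $o(1)$. For rule (ii) the null probability is at most
\[
T^4L\,\bP(\sqrt{2\ell}+\ell^{-1/4}-L^{-3})+o(1)\to0 .
\]
On the coupling event, $N_n(t)\le\#\{\theta\in\Theta_t^\circ:Z_\theta>t-L^{-3}\}$ for all $t\le T$. The latter count has mean $|\Theta_t^\circ|\bP(t)(1+O(tL^{-3}))$ and, by \eqref{eq:geb}, variance at most $4t^8L\bP(t)$. Chebyshev's inequality gives
\[
\limsup P_0(HC_n^{(2)}>\gamma)\le4\gamma^{-2}\sum_{t\ge2}t^{-2}\le3\gamma^{-2}.
\]

\subsubsection{Three criteria for detection}
Consider an arbitrary sequence of alternatives from the class in question. We may pass to subsequences freely. The power tends to one in each of the following situations.
\begin{enumerate}
\item[(D1)] $m(\theta)\ge4s$ for some irregular $\theta\in\Theta_T\cup\{\infty\}$.
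\item[(D2)] $\E\le L$ and $m(\theta)-\sqrt{2\ell}\to\infty$ for some $\theta=\theta_n\in\Theta_T^\circ$.
\item[(D3)] $\E\le L$ and, for some $t=t_n\in\{2,\dots,T\}$,
\[
\frac{D_t}{t^5(1+\sqrt{L\bP(t)})}\to\infty,\quad\text{where }D_t=\sum_{\theta\in\Theta_t^\circ}\bigl\{\bP(t-m(\theta))-\bP(t)\bigr\}.
\]
\end{enumerate}
In case (D1) rule (iii) rejects by \eqref{eq:mom} and Chebyshev's inequality. In case (D2) rule (ii) rejects by the coupling. In case (D3), on the coupling event, $N_n(t)\ge\#\{\theta\in\Theta_t^\circ:Z_\theta+m(\theta)>t+L^{-3}\}$. This count has mean $|\Theta_t^\circ|\bP(t)+D_t-o(1)$. By \eqref{eq:geb} its variance is at most $2t^4(t^4L\bP(t)+D_t)=o(D_t^2)$. So $HC_n^{(2)}\to\infty$ in probability.

After scaling down to $\E\le L$ we may therefore assume that
\begin{equation}\label{eq:wlog}
m<4s\text{ at the irregular points of }\Theta_T,\qquad \max_{\Theta_T}m\le\sqrt{2\ell}+O(1).
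\end{equation}
Note that all summands of $D_t$ are nonnegative.

\subsubsection{Proof of (a)}
Write $k=k_n$ and $\tau=\tau_n\to\infty$. By Lemma~\ref{lem:hell}, $\E\ge(1+\delta/2)k\tau$ for large $n$. We scale down to equality and assume \eqref{eq:wlog}. Fix $r$ so large that $(1-C_0/r)(1+\delta/2)\ge1+\delta/3$, and apply \eqref{eq:net} to $\Theta_r$. The sum on its left side has at most $k$ terms. The irregular ones contribute $O(s^2\min\{k,\ell^6\})$. This is $o(k\tau)$, because $\tau\ge\ell/2$ when $k\le L^{1/4}$. So at most $k$ points of $\Theta_r^\circ$ satisfy $\sum m^2\ge(1+\delta/4)k\tau$.

Put $x_0^2=(1+\delta/8)\tau$. Those of these points with $m\ge x_0$ contribute at least $\delta k\tau/8$. Since $\sum_{x\in x_0+\mathbb N_0}(x+1)^2x^{-4}\to0$, there is an $x=x_n\ge x_0$ such that at least $kx^{-4}$ points of $\Theta_r^\circ$ have $m\in[x,x+1)$. Hence, for $r\le t\le T$,
\begin{equation}\label{eq:Dt}
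D_t\ge kx^{-4}\{\bP(t-x)-\bP(t)\}.
\end{equation}

\textit{Case $2x\le\sqrt{2\ell}$.} Take $t=\lceil2x\rceil$. Then $D_t\ge k\exp\{-x^2/2-O(x)\}$, and both $1$ and $\sqrt{L\bP(t)}$ are at most $\sqrt L\,e^{-x^2}$. The ratio in (D3) is thus at least
\[
\exp\bigl\{\tfrac12x^2-\tfrac12\log(L/k^2)-O(x)\bigr\}.
\]
We always have $\log(L/k^2)\le\tau$, as the difference is $(\sqrt\ell-2\sqrt{\log k})^2$ for $k\le L^{1/4}$. Since $x^2\ge(1+\delta/8)\tau\to\infty$, the ratio tends to infinity.

\textit{Case $2x>\sqrt{2\ell}$.} By \eqref{eq:wlog} we may assume $x/\sqrt{2\ell}\to\xi\in[1/2,1]$ and $(\log k)/\ell\to\zeta$. We claim that $\zeta>(1-\xi)^2$. This is clear if $\zeta>1/4$. Otherwise $\tau/(2\ell)\to(1-\sqrt\zeta)^2$, and $x\ge x_0$ gives $\xi>1-\sqrt\zeta$. Now take $t=\lceil\sqrt{2\ell}\rceil$. Then $L\bP(t)\le1$, and \eqref{eq:Dt} gives $D_t\ge L^{\zeta-(1-\xi)^2-o(1)}$. So (D3) applies.

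\subsubsection{Proof of (b)}
By Lemma~\ref{lem:hell} and scaling down we may assume $\E/\sqrt L\to\infty$, $\E\le L$ and \eqref{eq:wlog}. Fix an integer $r\ge\max\{2,2C_0\}$. By \eqref{eq:net}, $\sum_{\Theta_r^\circ}m^2\ge\E/3$ for large $n$.

Suppose first that the points with $m<r$ contribute at least $\E/6$. For them $\bP(r-m)-\bP(r)\ge\phi(r)m^2/r$. So $D_r\ge c\E$, and (D3) applies with $t=r$.

Otherwise there is an integer $x\ge r$ such that at least $c\E x^{-4}$ points of $\Theta_r^\circ$ have $m\in[x,x+1)$. By \eqref{eq:wlog}, $x\le T$. Then $D_x\ge c\E x^{-4}$, and the ratio in (D3) for $t=x$ is at least $c\E x^{-9}/(1+\sqrt L\,e^{-x^2/4})$. This tends to infinity.

\subsubsection{Proof of (c)}
Let $\lambda=k(\sqrt{2\ell}+z)^2$. By (D1) we may assume $m(\infty)<4s$, and then Lemma~\ref{lem:hell} gives $\E\ge\lambda-o(\sqrt\ell)$. We scale down to $\E=\lambda-o(\sqrt\ell)$, assume \eqref{eq:wlog} and apply Lemma~\ref{lem:net} with $t=T$. Both $\sum a_\vartheta m(\vartheta)$ and $\sum_{a_\vartheta>0}m(\vartheta)^2$ are at least $\lambda-o(\sqrt\ell)$. These sums have at most $k$ nonzero terms, and $(1-T^{-4})a_\vartheta\le m(\vartheta)\le\sqrt{2\ell}+O(1)$.

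This forces exactly $k$ points $\vartheta_1,\dots,\vartheta_k$ with $a_{\vartheta_j}>0$, and both $a_{\vartheta_j}$ and $m(\vartheta_j)$ equal $\sqrt{2\ell}+O(1)$. By \eqref{eq:wlog} these points are regular, and by \eqref{eq:local} their mutual correlations tend to zero. Along a subsequence $m(\vartheta_j)-\sqrt{2\ell}\to z_j\in\R$, and the bound for $\sum m^2$ gives $\sum_jz_j\ge kz$. By the coupling, rule (ii) fails to reject with probability at most $\prod_j\Phi(-z_j)+o(1)$. As $\Phi$ is increasing and log-concave, the product is at most $\Phi(-z)^k$. This completes the proofs of Theorems~\ref{thm:test} and \ref{thm:main}.

\subsection{Proof of Theorem~\ref{thm:dich}(a)}
Here constants may depend on $\sup_nL_n$ and on the fixed $\lambda$. Let first $\lambda_n\to\infty$ and fix an integer $r\ge\max\{2,2C_0\}$. The size of $\Theta_r$ is bounded, so Lemmas~\ref{lem:hell} and \ref{lem:net} give $\max_{\Theta_r}m\ge c\sqrt{\lambda_n}$. By \eqref{eq:bern} and \eqref{eq:mom}, both errors of the test $\mathbf 1\{\max_{\Theta_r}S_n>\lambda_n^{1/4}\}$ tend to zero uniformly.

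Now fix $\lambda>0$. By Lemma~\ref{lem:hell} there is $c_0\in(0,1]$ with $\chi\ge c_0$ on $\A_n(\infty,\lambda)$ for large $n$. Scale down to $\chi=c_0$. Then $\E\le2$, and $A(\Theta)\le C$ by Lemma~\ref{lem:net}. Since $\chi^2=\int E_\nu S_n(\theta)\dd A(\theta)$, some $\theta$ has $E_\nu S_n(\theta)\ge c_0^2/C$. Replacing $\theta$ by $\pi_r\theta$ changes this mean by at most $\sqrt2\,r^{-2}$.

So for a large fixed $r$ the statistic $U=\sum_{\Theta_r}S_n(\theta)$ satisfies $E_\nu U\ge c_1>0=E_0U$, as all its summands have nonnegative means. By \eqref{eq:mom} its second moments are bounded by some $C_1$. The test $\varphi=\frac12+\max\{-K,\min\{U,K\}\}/(2K)$ then satisfies $E_\nu\varphi-E_0\varphi\ge(c_1-2C_1/K)/(2K)$. This is positive for large fixed $K$.

\subsection{Proofs for Section~\ref{sec:appl}}
For square integrable signals let
\[
\rho_0(\theta,\theta')=\frac{\langle h_\theta,h_{\theta'}\rangle}{\|h_\theta\|\|h_{\theta'}\|},\qquad \omega(\theta)=\frac{\int_0^{1/n}h_\theta^2}{\|h_\theta\|^2}.
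\]
Then $\|\psi_\theta-h_\theta/\|h_\theta\|\|\le2\sqrt{\omega(\theta)}$. If $\omega\le10^{-3}$ for all $\theta\le\theta^*$, it follows that $|\rho-\rho_0|<1/4$ on this range. By Lemma~\ref{lem:chain}, a $\frac12$-separated set has at most $1+\log_2(1/\rho(\theta^*,\infty))$ points above $\theta^*$. Moreover,
\begin{equation}\label{eq:top}
\rho(\theta,\infty)\ge\sqrt n\int_0^{1/n}h_\theta\dd p\Big/\|h_\theta\| .
\end{equation}

\begin{proof}[Proof of Proposition~\ref{prop:spike}]
If $\int h^2<\infty$, then $\rho_0$ is a continuous function of $|\theta-\theta'|$ that equals $1$ at $0$ and vanishes at infinity. For $\theta^*=\log n-C$ with large fixed $C$ we have $\omega\le10^{-3}$ below $\theta^*$, and $\rho(\theta^*,\infty)\ge c$ by \eqref{eq:top}. Hence $L\asymp\log n$.

For $h(x)=(1-\alpha)x^{-\alpha}$ and widths $1/n\le\kappa'\le\kappa\le1$ one computes $\rho^2=V(\kappa')/V(\kappa)$, where
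\[
V(\kappa)=n^{2\alpha-1}(1-\alpha)^{-2}+\int_{1/n}^\kappa p^{-2\alpha}\dd p .
\]
All widths up to $1/n$ give $\psi_\theta=\psi_\infty$. So $L=1+\lfloor\log_4(V(1)/V(1/n))\rfloor$. The ratio is of order $\log n$ for $\alpha=1/2$ and bounded for $\alpha>1/2$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:normal}]
In both models $\rho_0(\theta,\theta')=\exp\{-(\theta-\theta')^2/2\}$.

(a) Define $b\sim\sqrt{2\log n}$ by $\bP(b)=1/n$, so that $n\phi(b)\asymp b$. Then $\omega(\theta)=\bP(b-2\theta)$, and we take $\theta^*=b/2-2$. By \eqref{eq:top}, $\rho(\theta^*,\infty)^2\ge\phi(4)/(n\phi(b))\ge c/b$. So there are only $O(\log b)$ separated points above $\theta^*$, while below $\theta^*$ their maximal number is of the order of the available range of $\theta$. This gives the first two claims.

For the third, the smallest parameter satisfies $2\theta-b\ge cb$. Let $H$ be the value of $\bar h_\theta$ on $(0,1/n]$. The likelihood ratio at $y=b-v$, $v>0$, is at most $He^{-\theta v}$, and $\phi(b-v)\le\phi(b)e^{bv}$. Therefore
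\[
\rho(\theta,\infty)^{-2}=n\|\bar h_\theta\|^2/H^2\le1+n\phi(b)/(2\theta-b)\le C .
\]

(b) Let $\mathrm{Po}_\mu$ be the Poisson law with mean $\mu$. Choose the integer $b\sim\log n/\log\log n$ with $\mathrm{Po}_1(b,\infty)<1/n\le\mathrm{Po}_1[b,\infty)$, and put $\theta^*=\sqrt b-16$. For $\theta\le\theta^*$, Chebyshev's inequality gives $\omega(\theta)\le\mathrm{Po}_{\theta^2}[b,\infty)\le10^{-3}$. By \eqref{eq:top},
\[
\rho(\theta^*,\infty)^2\ge\frac{\mathrm{Po}_{\theta^{*2}}\{b\}}{n\,\mathrm{Po}_1\{b\}}\ge cb^{-3/2},
\]
by Stirling's formula and $\mathrm{Po}_1\{b\}=(b+1)\mathrm{Po}_1\{b+1\}<(b+1)/n$. Hence $L\asymp\sqrt b$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:HC}]
Take $\theta=b/4$, with $\bP(b)=1/n$, and $\varepsilon=\sqrt{\lambda_n/n}\,e^{-\theta^2/2}$. The point $\theta$ is regular and $\|\bar h_\theta\|\sim e^{\theta^2/2}$. So $\sigma_n^2\sim\lambda_n$, as in Step 1 of the proof of Proposition~\ref{prop:lower}.

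Generate the alternative from a null sample by replacing each $p$-value, with probability $\varepsilon$, by a signal $p$-value. For any i.i.d.\ sample with distribution function $G$, Daniels' inequality gives $P(\sup\mathbb G_n/G\ge x)\le1/x$, see \cite[Chapter 9]{ShorackWellner1986}. Hence the numbers of inserted and of removed values in $(0,u]$, and likewise in $(u,1)$, are $O_P(1)$ times their expectations, uniformly in $u$. Using the former counts for $u\le1/2$ and the latter for $u>1/2$, we see that $HC_n$ changes by
\[
O_P\Bigl(\sqrt n\,\varepsilon\,\sup_{y\ge0}\bP(y-\theta)\big/\sqrt{\bP(y)}\Bigr).
\]
By Mills' ratio and $y^2/4-(y-\theta)^2/2=\theta^2/2-(y-2\theta)^2/4$, the quotient is at most $C\theta^{-1/2}e^{\theta^2/2}$ for $y\ge3\theta/2$ and at most $C\theta^{1/2}e^{7\theta^2/16}$ for $y\le3\theta/2$. The change is thus $O_P(\sqrt{\lambda_n/\theta})=o_P((\log\log n)^{-1/2})$. Under the null, $\sqrt{2\log\log n}\,HC_n$ has a continuous limit law after centring \cite{Jaeschke1979}. It therefore has the same limit law under the alternative, which proves the claim.
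\end{proof}

\end{document}
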